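\documentclass[12pt]{article}
\usepackage{amsmath,slashed}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\nn}{\nonumber}
\newcommand{\s}[1]{\slashed{#1}}
\newcommand{\av}[1]{\langle #1\rangle}
\def\Title#1{\begin{center}{\Large\bf #1}\end{center}}

\begin{document}

\Title{Charming Penguins Meet the Spectator}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

The penguin amplitude of $B\to K\pi$ exceeds its heavy-quark limit, and the origin of the difference has long been debated. The story so far has four chapters:
\begin{enumerate}
\item {\it A parameter is born}~\cite{early,saga}. Non-perturbative charm loops were described by two complex parameters, $\tilde P_1$ and $\tilde P_1^{GIM}$. Ciuchini et al.~\cite{saga} fitted $|\tilde P_1|=0.13\pm0.02$, in units of $f_\pi F_\pi$, and translated both parameters into QCD factorization~\cite{BBNS,BN}. In that translation the main incalculable term is annihilation, while $\tilde P_1^{GIM}$ is a short-distance quantity.
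\item {\it The hunt for long distances}. Renormalons~\cite{NP} and light-cone sum rules~\cite{LCSR} indicated small effects. The charm threshold was proposed as a source of large ones~\cite{BPRS}, and was argued in reply not to spoil factorization~\cite{duality}.
\item {\it The leading power is completed}. At order $\alpha_s^2$ both spectator scattering~\cite{BJ,JRS} and the form-factor term~\cite{BBHL} are known. Power corrections are still fitted to data~\cite{fit}.
\item {\it The chiral terms lag behind}. The largest known power corrections carry the factor $r_\chi=2\mu_P/m_b$, which is numerically close to one. Jain, Rothstein and Stewart~\cite{JRS} found a factorization formula for them without end-point singularities. They left open its spectator coefficients of order $\alpha_sC_{1,2,8g}$. Li and Yang~\cite{LY} computed some of the relevant diagrams, and their dipole integrand is singular at the end points, but we will see that it is not gauge invariant. A preliminary indication that factorization fails is mentioned in ref.~\cite{Beneke}. Three-parton terms were studied at tree level in ref.~\cite{Yeh}.
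\end{enumerate}

Do the chirally enhanced terms contain a non-perturbative penguin, and is it due to charm? Here we compute all the two-particle spectator terms of first order in $r_\chi$ generated by the up loop, the charm loop and the chromomagnetic operator. We also compute the three-particle twist-3 term of the same operators at order $\alpha_s$. The kernels are exact in $m_c/m_b$ and, to our knowledge, new. They show three things.

First, the loop corrections to the scalar penguin $a_6$ are finite, charm threshold included. Second, the chromomagnetic operator breaks the factorization of $a_6$. It produces a double end-point logarithm at order $1/m_b$, one power earlier than annihilation does. Third, $\tilde P_1^{GIM}$ is not a short-distance quantity beyond lowest order, although the coefficient of its long-distance logarithm is small.

\section{Chirally enhanced penguins at work}
\label{sec:results}

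We give the results first and derive them in Sections~\ref{sec:loop}--\ref{sec:ends}. The Hamiltonian, the NDR scheme and the light-cone projectors are those of refs.~\cite{BBNS,BN}, with $C_8\equiv C_{8g}^{\rm eff}$. We set $m_b=1$, neglect light-quark masses, and write $\bar x=1-x$, $N=3$ and $C_F=(N^2-1)/2N$. The expressions of ref.~\cite{saga} become
\begin{align}
\tilde P_1&=(r_\chi^Ka_6^c+\Delta^c)A_{\pi K}+b_3B_{\pi K}\,,\nn\\
\tilde P_1^{GIM}&=\big[r_\chi^K(a_6^c-a_6^u)+\Delta^c-\Delta^u\big]A_{\pi K}\,,
\end{align}
where $a_6$ and $b_3$ are the usual coefficients and $\Delta^{u,c}$ are the new terms.

For a loop quark $U=u,c$ of mass $m$, let $\Omega=m^2-z\bar zv-i0$ and
\begin{gather}
h(v)=4\int_0^1dz\,z\bar z\Big(1+\ln\frac{\Omega}{\mu^2}\Big),\qquad
L(v)=\int_0^1dz\Big(1+\ln\frac{\Omega}{\mu^2}\Big),\nn\\
M(v)=\frac N2C_1h(v)+\Big(C_2-\frac{C_1}N\Big)L(v)\,,\qquad
\av f=\frac1{\tau-\sigma}\int_\sigma^\tau dv\,f(v)\,.
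\end{gather}
Here $h$ is the usual penguin function: $a_6^U$ contains $\frac{\alpha_sC_F}{4\pi N}\int dx\,[C_1h(\bar x)-2C_8]$. Our result is
\begin{equation}
\Delta^U=\frac{\alpha_s}{4\pi N}\Big\{r_\chi^KT+\kappa\int\frac{dx\,dy}{\bar y}
\Big[r_\chi^K\Phi_\pi(y)(t_K+C_8t_{8K})+r_\chi^\pi\Phi_K(x)(t_\pi+C_8t_{8\pi})\Big]\Big\},
\label{eq:main}
\end{equation}
where $\Phi_{K,\pi}$ are the twist-2 distribution amplitudes, $F_\pi$ is the $B\to\pi$ form factor, and
\begin{equation}
\kappa=\frac{\pi\alpha_sC_F}{N}\frac{f_Bf_\pi}{m_B\lambda_BF_\pi}\,.
\end{equation}
With $\sigma=\bar xy$ and $\tau=\bar x$, the spectator kernels are
\begin{align}
t_K&=\frac{\av M-M(\tau)}{2y}\,,\label{eq:tK}\\
t_\pi&=C_1\Big\{\frac{N\av{vh'}}{2\bar x}-C_F\big[\sigma\av{h'}+xh'(\tau)\big]-\frac{h(\sigma)}{2Nx}\Big\}
+(2C_FC_1+C_2)\frac{\av L-L(\sigma)}{\bar x}\,,\label{eq:tpi}\\
t_{8K}&=\frac2{N\bar x}+\frac{\bar y}{\bar xy}\Big[\frac{2C_F}y+2Nx+\frac{2\bar x}N+\frac{x^2}{N(1-x\bar y)}\Big],\label{eq:t8K}\\
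t_{8\pi}&=\frac1{Nx\bar x^2}+\frac{\bar y}{\bar xy}\Big[\frac N{\bar x}+2C_F-\frac1{N(1-x\bar y)}\Big].\label{eq:t8pi}
\end{align}
With $\sigma=\alpha_2$ and $\tau=\alpha_2+\alpha_3$, the three-particle term is
\begin{equation}
T=C_FC_1\int dx\,[\Phi_p(x)-1]\,h(\bar x)+\eta_3\int{\cal D}\alpha\,\frac{\Phi_3(\alpha)}{2\alpha_2\alpha_3}\big[\av M-M(\tau)\big].
\label{eq:T}
\end{equation}
The $\alpha_{1,2,3}$ are the momentum fractions of the quark, antiquark and gluon in the kaon. Its twist-3 distributions $\Phi_p$ and $\Phi_3$ are normalized to one, and $\eta_3=f_{3K}/(f_K\mu_K)$. There is no $C_8$ term in $T$.

As in ref.~\cite{JRS}, we keep the hard corrections multiplied by $C_{1,2,8}$ and drop those multiplied by the small $C_{3,\dots,6}$. As in ref.~\cite{BN}, the spectator term neglects three-particle states, so that $\Phi_p=1$ there. Eq.~(\ref{eq:main}) does not contain the two-loop form-factor term of $a_6$, nor the other power corrections without chiral enhancement.

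Now take $r_\chi^K=r_\chi^\pi=r_\chi$, $\Phi_{K,\pi}=6x\bar x$, and the lowest conformal twist-3 distributions~\cite{BF}
\begin{equation}
\Phi_3=360\alpha_1\alpha_2\alpha_3^2,\quad \Phi_p=1+30\eta_3C_2^{1/2}(2x-1),\quad
\Phi_\sigma=6x\bar x\big[1+5\eta_3C_2^{3/2}(2x-1)\big].
\label{eq:DA}
\end{equation}
Divergent integrals are parametrized as in ref.~\cite{BN}. We write $\int dy/\bar y=X_H$ for the end point where the spectator stays soft. For the other end points we write $\int du/u=X$ and $\int du\ln u/u=-X^2/2$. Then
\begin{align}
\Delta^U=\frac{\alpha_sr_\chi}{4\pi N}\Big\{&\eta_3T_3+\kappa\,(S_K+S_\pi+S_HX_H)\nn\\
&+\kappa\,C_8\Big(34X^2+2XX_H-6X-16-\frac{\pi^2}3\Big)\Big\},
\label{eq:asy}
\end{align}
with the convergent integrals
\begin{align}
T_3&=\int_0^1dv\,\big[40C_1(1-6v\bar v)\,h+90v\bar v(1-2v)\,M\big],\nn\\
S_K&=3\int_0^1dv\,\Big[\frac{\pi^2}6-1-{\rm Li}_2(v)\Big]M\,,\qquad
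S_H=-C_1\int_0^1dv\,\bar v\,h\,,\label{eq:S}\\
S_\pi&=\int_0^1dv\,\Big\{C_1\Big[(16v^2-25v)\ln\frac v{\bar v}-9\ln\bar v+11v-10\Big]h
+(16C_1+6C_2)(\ln v+2\bar v)L\Big\}.\nn
\end{align}

\begin{table}[t]
\begin{center}
\begin{tabular}{ccccccc}
$C_1$&$C_2$&$C_8$&$C_6+C_5/N$&$m_c/m_b$&$\alpha_s(m_b)$&$\alpha_s$ in $\kappa$\\ \hline
$1.08$&$-0.19$&$-0.15$&$-0.039$&$0.3$&$0.22$&$0.35$\\[6pt]
$r_\chi$&$\eta_3$&$F_\pi$&$f_B$ (GeV)&$f_\pi$ (GeV)&$\lambda_B$ (GeV)&$\kappa$\\ \hline
$1.2$&$0.015$&$0.25$&$0.19$&$0.13$&$0.35$&$0.026$
\end{tabular}

\bigskip
\begin{tabular}{c|cccc}
loop&$T_3$&$S_K$&$S_\pi$&$S_H$\\ \hline
$u$&$-6.8$&$-0.56$&$9.3$&$0.78+1.13i$\\
$c$&$6.0+6.7i$&$-0.25+0.93i$&$-3.4-4.8i$&$0.83+0.33i$
\end{tabular}
\caption{Illustrative inputs, and the integrals~(\ref{eq:S}) at $\mu=m_b$. The last digit of the charm entries is approximate.}
\label{tab:num}
\end{center}
\end{table}

Table~\ref{tab:num} shows the size of these terms. Even if the charm-loop terms of eq.~(\ref{eq:asy}) are added in modulus, they reach only about $(2.2+0.16|X_H|)\times10^{-3}$. The fitted $\tilde P_1$ is about $0.1$ in the same units. The dipole term is $-0.005$ at the default value $X=X_H=\ln(m_B/0.5\,{\rm GeV})$, and $-0.02$ at twice that value.

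\section{The quark loop with two gluons}
\label{sec:loop}

The $b\to sgg$ vertex is known~\cite{bsgg}. We need a compact helicity form of it, which we derive with a version of the background-field propagator of ref.~\cite{BB}.

We absorb the coupling in the field, $iD=i\partial+A$, and set $G(l)=(\s l-m)^{-1}$. The contraction turns $Q_1$ into $\bar s\gamma_\mu(1-\gamma_5)J^\mu b$ and $Q_2$ into $\bar s\gamma_\mu(1-\gamma_5)b\;{\rm tr}J^\mu$, where $J^\mu$ is a colour matrix. For one outgoing gluon of momentum $k$, polarization $a$ and colour matrix $T^a$,
\begin{equation}
8\pi^2J^\mu=\Pi^\mu(k)\,T^a,\qquad \Pi^\mu(k)=h(k^2)\,(k^2a^\mu-k^\mu\,k\cdot a)\,.
\end{equation}
In particular, the loop cannot emit a single on-shell gluon.

Add an on-shell gluon of momentum $r$, polarization $\epsilon$ and colour matrix $T^e$. The coefficient of $T^eT^a$ in $8\pi^2J^\mu$ is
\begin{equation}
V^\mu=-8\pi^2i\int\frac{d^4l}{(2\pi)^4}\,{\rm tr}\big[\gamma^\mu(1-\gamma_5)G(l-k-r)\s\epsilon\,G(l-k)\s a\,G(l)\big].
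\end{equation}
Let $\Sigma=\s r\s\epsilon$. Since $r^2=r\cdot\epsilon=0$, one Feynman parameter gives
\begin{equation}
G(l-r)\s\epsilon\,G(l)=-\int_0^1dt\,\Big[\epsilon\cdot\partial_lG(l')+
\frac{\bar t\,\Sigma(\s l'+m)+t(\s l'+m)\Sigma}{(l'^2-m^2)^2}\Big],\qquad l'=l-tr\,.
\end{equation}
What remains is a two-point integral at momentum $k_t=k+tr$. Its virtuality $v=k_t^2$ runs linearly from $\sigma=k^2$ to $\tau=(k+r)^2$, so the $t$ integral is the average $\av{\ }$. The loop integration gives
\begin{align}
V^\mu=\Big\langle Z^\mu+\frac14\int_0^1dz\,{\rm tr}\,\gamma^\mu(1-\gamma_5)\Big[&(t\,\s a\Sigma-\bar t\,\Sigma\s a)\ln\Omega+\frac{m^2}\Omega\Sigma\s a\nn\\
&-\frac{z\bar z}\Omega(\bar t\,\Sigma\s k_t+t\,\s k_t\Sigma)\,\s a\s k_t\Big]\Big\rangle ,
\end{align}
up to a local, regulator-dependent term that we fix below. Here
\begin{equation}
Z^\mu=-\epsilon\cdot\partial_k\Pi^\mu(k_t)=h\,[\epsilon^\mu\,k_t\cdot a+k_t^\mu\,\epsilon\cdot a]
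-2\epsilon\cdot k\,\big[(vh)'a^\mu-h'k_t^\mu\,k_t\cdot a\big].
\end{equation}

For definite helicity either $\Sigma=P_R\Sigma$ or $\Sigma=P_L\Sigma$, and we call the two results $V_R$ and $V_L$. Put $f^{\mu\nu}=r^\mu\epsilon^\nu-\epsilon^\mu r^\nu$ and $w^\mu=f^{\mu\nu}a_\nu$. Using $[\Sigma,\s a]=2\s w$, $\int dz\,z\bar z/\Omega=-L'$ and $\int dz\,m^2/\Omega=1-vL'$, we find
\begin{align}
V_R^\mu&=\big\langle Z^\mu-2t(vL)'w^\mu+4tL'\,(k_t\cdot w)\,k_t^\mu\big\rangle,\nn\\
V_L^\mu&=\big\langle Z^\mu-2[\bar t(vL)'+vL']\,w^\mu+4\bar tL'\,(k_t\cdot a)f^{\mu\nu}k_\nu\big\rangle.
\label{eq:V}
\end{align}
By charge conjugation, the coefficients of the opposite ordering $T^aT^e$ are $-V_L$ and $-V_R$, respectively.

The local term is a constant times $w^\mu$. It is fixed by the Ward identity, which requires $V^\mu=\tau h(\tau)\epsilon^\mu$ for $a=k$ and $\epsilon\cdot k=0$. To see that eq.~(\ref{eq:V}) has the right constants, note that $\int dz\,\partial_z[z\bar z(1-2z)(1+\ln\Omega/\mu^2)]=0$ implies $(vL)'=\frac32h+vh'$. Therefore
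\begin{align}
\big\langle\tfrac12(v+\sigma)h+(v-\sigma)(vL)'\big\rangle&=\big\langle[(v-\sigma)vh]'\big\rangle=\tau h(\tau)\,,\nn\\
\big\langle(1-2t)(vL)'+vL'-\bar t(v+\sigma)L'\big\rangle&=\big\langle\partial_t(t\bar tL)\big\rangle=0\,.
\label{eq:ward}
\end{align}
These are the Ward identities for $V_R$ and for $V_L-V_R$.

From now on $k\cdot a=0$. For $h=1$ and $L=3/2$, both vertices reduce to the three-gluon vertex
\begin{equation}
V_0^\mu=2\epsilon^\mu\,r\cdot a-2a^\mu\,\epsilon\cdot k+(k-r)^\mu\,\epsilon\cdot a\,.
\end{equation}
The loop can also emit a single gluon of momentum $k+r$. By the field equation, these diagrams equal $h(\tau)$ times the sum of $-[T^e,T^a]V_0$ and the emission from the light-quark current. We include the first piece by replacing $V_{R,L}$ with $V_{R,L}-h(\tau)V_0$.

\section{From helicity amplitudes to kernels}
\label{sec:kernels}

All our terms are isoscalar, so it suffices to consider $B^-\to\bar K^0\pi^-$. The factor $1/\lambda_B$ arises when the spectator absorbs a single gluon, of virtuality $-\bar y\omega$, where $\omega$ is its soft light-cone momentum. The other spectator diagrams are smaller by $\omega/m_b$. We therefore need the on-shell amplitude for
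\[
b(p+q)\to s(k_1)\,\bar d(k_2)\,d(k_3)\,g(r),
\]
minus the part already contained in the QCD form factor. Here $p$ and $q$ are the pion and kaon momenta, and $k=k_2+k_3$.

\paragraph{Spinors.}
We use $P_L|i]=|i]$, $\av{pq}=[qp]=1$ and $\langle i|\gamma^\mu|j]\langle k|\gamma_\mu|l]=2\av{ik}[lj]$. Square roots of momentum fractions are stripped from external spinors.

The twist-3 projector is $P_R\s k_2\s k_1/2k_1\cdot k_2=|2\rangle\langle1|/\av{12}$. After the azimuthal average it selects the term linear in one complex component $\theta$ of the transverse momentum, so we keep that component only. We take $k_1=x|1\rangle[q|$, $k_2=\bar x|2\rangle[q|$, $k_3=y|3\rangle[p|$ and $r=\bar y|4\rangle[p|$. The $s$ quark is left-handed, which leaves one configuration for each choice of the twist-3 meson:
\begin{align}
K:&\quad|1\rangle=|q\rangle+\bar x\theta|p\rangle,\quad|2\rangle=|q\rangle-x\theta|p\rangle,\quad|3\rangle=|4\rangle=|p\rangle,\quad j^\mu=\langle2|\gamma^\mu|p],\nn\\
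\pi:&\quad|3\rangle=|p\rangle+\bar y\theta|q\rangle,\quad|4\rangle=|p\rangle-y\theta|q\rangle,\quad|1\rangle=|2\rangle=|q\rangle,\quad j^\mu=\langle3|\gamma^\mu|q].
\end{align}
Here $j$ is the $d\bar d$ current, $a=j/\sigma$, $\sigma=\bar xy$ and $\tau=\bar x$.

In both cases the spectator ends up with the spinor $|4\rangle$. The relevant part of the $B$ spin projector is
\begin{equation}
(1+\s p+\s q)P_L=u_b\,[q|-u_b'\,[p|\,,\qquad u_b=|p]+|q\rangle,\quad u_b'=|q]-|p\rangle\,.
\label{eq:Bproj}
\end{equation}
The first term gives $\epsilon^\mu=\frac12\langle4|\gamma^\mu|q]$, for which $\Sigma=-\bar y|4\rangle\langle4|=P_R\Sigma$. The second gives $\epsilon=-r/\bar y$, which is pure gauge and cancels in the sum of diagrams.

Emission from an outgoing quark inserts $-\s\epsilon(\s k_i+\s r)/(k_i+r)^2$. For an antiquark the order and the sign are reversed. Emission from the $b$ inserts $(2\epsilon\cdot p_b-\Sigma)/2p_b\cdot r$. If the emitter is exactly parallel to the gluon, only the regular part $\s n/2n\cdot(k_i+r)$ of its propagator survives, where $n$ is the opposite light-like direction. For $s$, $\bar d$, $d$ and $b$, in this order, these rules give
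\begin{align}
K:&\quad\langle1|\to\frac{\langle p|}x,\qquad|2\rangle\to-\frac{|p\rangle}{\bar x},\qquad[p|\to[q|,\qquad u_b\to|p\rangle,\nn\\
\pi:&\quad\langle q|\to\frac{\langle4|}x,\qquad|q]\to0,\qquad\langle3|\to\frac{\theta\langle p|}{P^2},\qquad u_b\to|4\rangle-\frac{y\theta}{\bar y}u_b\,,
\label{eq:emit}
\end{align}
where $P=k_3+r$ is kept slightly off shell.

We remove the common factor $\alpha_s/\pi$ and the $1/N$ of the kaon colour projector. Let $I^\mu=\langle1|\gamma^\mu P_Lu_b$. Without the extra gluon the amplitude is $C_Fh_0(\bar x)\,I\cdot j$, where $h_0=h$ for $Q_1$. For the dipole, $h_0=-2$ in case $K$ and $h_0=-2/\bar x$ in case $\pi$. The form-factor subtraction is this expression with the gluon emitted from $b$ or $d$.

In case $\pi$ the pole diagram has $h_0$ evaluated at $(p_b-k_1)^2=\bar x+xP^2$. The subtraction cancels the pole and leaves $-2\theta C_F\,xh_0'(\bar x)$. The subtracted amplitude is thus regular, and the spectator momentum can be neglected in it.

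\paragraph{Normalization.}
Each amplitude is multiplied by the two distributions, by $1/\bar y$ from the gluon propagator, and by a constant that does not depend on the operator. We read the constants from the known result for $(\bar s\gamma^\mu P_Lb)(\bar d\gamma_\mu P_Ld)$. Relative to its factorized matrix element, its spectator term is~\cite{BN}
\begin{equation}
\kappa\int\frac{dx\,dy}{\bar y}\,\Phi_K(x)\Big[\frac{\Phi_\pi(y)}{\bar x}+\frac{r_\chi^\pi}x\Big].
\label{eq:H}
\end{equation}
In case $\pi$, eq.~(\ref{eq:emit}) gives $2\theta/x$ for this operator. The kernel is therefore the amplitude divided by $2\theta$.

At twist 2 one uses $u_b'$ and $\epsilon^\mu=\frac12\langle q|\gamma^\mu|p]$. Emission from $\bar d$ gives $-2/\bar x$ and the factorized emission gives $-2$. An amplitude equal to the factorized emission thus has weight $\kappa\Phi_\pi/\bar y$. By parity and the equation of motion, the same holds for the scalar current $\bar dP_Lb$. In case $K$ the factorized emission is $2\theta$, so the kernel is again the amplitude divided by $2\theta$.

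\paragraph{Quark loops.}
The colour factor is $-1/2N$ for emission from $s$ or $\bar d$ and for the ordering $T^eT^a$. It is $C_F$ for emission from $b$ or $d$ and for $T^aT^e$. The two-gluon vertex therefore enters as
\begin{equation}
I\cdot\Big\{-\frac{C_1}{2N}\big[V_R-h(\tau)V_0\big]-C_FC_1\big[V_L-h(\tau)V_0\big]+\frac{C_2}2(V_R-V_L)\Big\}.
\label{eq:comb}
\end{equation}

In case $K$ we have $I\cdot k=\bar x\theta$, $\epsilon\cdot j=-1$ and $I\cdot r=r\cdot j=\epsilon\cdot k=0$. Eq.~(\ref{eq:V}) gives
\begin{equation}
I\cdot V_0=-\frac\theta y,\qquad I\cdot V_L=-\frac\theta y\av h,\qquad I\cdot(V_R-V_L)=\frac{2\theta}y\big[\av L-L(\tau)\big].
\label{eq:IK}
\end{equation}
Emission from $s$, $\bar d$ and $b$ vanishes, and emission from $d$ equals the subtraction. Eq.~(\ref{eq:tK}) follows.

In case $\pi$ we have $I\cdot j=-2$, $I\cdot\epsilon=-1$, $r\cdot j=\bar y\theta$, $2\epsilon\cdot k=-y\theta$ and $I\cdot k=I\cdot r=\epsilon\cdot j=0$. Eqs.~(\ref{eq:V}) and~(\ref{eq:ward}) give $I\cdot V_0=-2\theta/\sigma$ and
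\begin{equation}
I\cdot V_R=-\frac{2\theta}\sigma\big[h(\tau)+y\av{vh'}\big],\qquad
I\cdot(V_R-V_L)=\frac{4\theta}{\bar x}\big[\av L-L(\sigma)\big].
\end{equation}
After subtraction, and before colour factors, emission from $s$, $b$ and $d$ adds $h(\sigma)/x$, $-\sigma\av{h'}$ and $-xh'(\tau)$ to the coefficient of $C_1$. The sum is eq.~(\ref{eq:tpi}).

\paragraph{The dipole.}
In the same normalization, the vertex of $Q_{8g}$ for a field $A$ of outgoing momentum $l$ is
\[
\big([\s l,\s A]-[\gamma^\mu,\gamma^\nu]A_\mu A_\nu\big)P_R\,.
\]
There are eight diagrams, listed in Table~\ref{tab:dip}. The first four follow from eq.~(\ref{eq:emit}), with $l=k$ for emission from $s$ or $b$ and $l=k+r$ otherwise. The last four are, in order,
\begin{gather}
\frac1\tau\langle1|[\s k+\s r,\s V_0]|q\rangle,\qquad\langle1|[\s\epsilon,\s a]|q\rangle,\nn\\
-\frac2y\langle1|\s a(\s k_1+\s k)\Sigma|q\rangle,\qquad
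\frac2{1-x\bar y}\langle1|\Sigma(\s k_1+\s r+1)\s a\,u_b\,.
\end{gather}
The entries are evaluated with
\begin{align}
K:&\quad\s j|q\rangle=-2x\theta|p],\qquad\s j|p\rangle=-2|p],\qquad V_0=(r-k)/\sigma,\nn\\
&\quad\langle1|[\s p,\s k_2]|q\rangle=-\bar x(1+x)\theta,\qquad\langle1|[\s\epsilon,\s j]|q\rangle=2(1+x)\theta,\nn\\
\pi:&\quad\s j|q\rangle=2|q],\qquad\s j|4\rangle=-2\theta|q],\qquad\av{34}=-\theta,\qquad V_0=\theta j/\sigma+O(\theta^2).
\end{align}
The colour-weighted sums of the two columns are eqs.~(\ref{eq:t8K}) and~(\ref{eq:t8pi}).

\begin{table}[t]
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|cc}
spectator gluon emitted from&colour&case $K$&case $\pi$\\ \hline
$s$&$-1/2N$&$-2/y$&$-2/(x\bar x)$\\
$\bar d$&$-1/2N$&$-(1+x)/\bar x$&$0$\\
$b$ (subtracted)&$C_F$&$-2/y$&$-2/\bar x$\\
$d$ (subtracted)&$C_F$&$2-(1+x)/\bar x$&$-2x/\bar x^2$\\
three-gluon vertex&$N/2$&$(1+x)\bar y/\sigma$&$2/(\bar x\sigma)$\\
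two-gluon vertex of $Q_{8g}$&$N/2$&$(1+x)/\sigma$&$0$\\
$Q_{8g}$, with $d\bar d$ from $s$&$C_F$&$2\bar y/(y\sigma)$&$2\bar y/\sigma$\\
$Q_{8g}$, with $d\bar d$ from $b$&$-1/2N$&$-2x^2\bar y/[\sigma(1-x\bar y)]$&$2\bar y/[\sigma(1-x\bar y)]$
\end{tabular}
\caption{Dipole amplitudes divided by $2\theta$, with $\sigma=\bar xy$.}
\label{tab:dip}
\end{center}
\end{table}

\paragraph{A gluon inside the kaon.}
Now $k_{1,2}=\alpha_{1,2}\,q$, $r=\alpha_3q$ and $k_3=p$, and the $b$ spinor is $u_b'$. The twist-3 state has $j^\mu=\langle q|\gamma^\mu|p]$ and $\epsilon^\mu=\frac12\langle p|\gamma^\mu|q]$, so that $\Sigma=P_L\Sigma$ and $I=2q$. Without the gluon the amplitude is $-2C_Fh_0\av{12}$.

Emission from $s$ and $\bar d$ gives $\langle q|\to\langle p|/\bar\alpha_2$ and $|q\rangle\to-|p\rangle/\bar\alpha_1$. For the loop, these two diagrams complete $\av{12}$ to the gauge-invariant scalar density on the light ray. They produce $C_FC_1\int dx\,\Phi_p(x)h(\bar x)$. Emission from $b$ and $d$ vanishes.

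In the two-gluon vertex, both the colour factors and $V_{R,L}$ are interchanged with respect to eq.~(\ref{eq:comb}), which reverses its sign. Eq.~(\ref{eq:IK}) holds with $\theta/y\to1/\sigma$. Dividing by $-2$ gives the kernel $[\av M-M(\tau)]/2\alpha_2$.

For the dipole, four terms survive the subtraction of the scalar density. They come from $\bar d$, from $d$, from the three-gluon vertex and from the two-gluon vertex, and they cancel:
\begin{equation}
-\frac{2C_F}\tau-\frac1{N\tau}-\frac{N\alpha_3}{\sigma\tau}+\frac N\sigma=0\,.
\end{equation}

The three-particle weight is $c\,\eta_3\Phi_3/\alpha_3$, where $1/\alpha_3$ converts the field strength into the potential. To fix $c$, split the scalar density into the part containing $\langle p|$ and the part containing $|p\rangle$. Their distributions are $\Phi_\pm=(\Phi_p\pm\Phi_\sigma'/6)/2$. If $\psi(x)$ is the weight of $\theta$, the spinors above give
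\begin{equation}
\Phi_+=\bar x\psi+\frac{c\eta_3}x\int{\cal D}\alpha\,\frac{\Phi_3}{\alpha_3}\,\delta(\bar x-\alpha_2),\qquad
\Phi_-=x\psi+\frac{c\eta_3}{\bar x}\int{\cal D}\alpha\,\frac{\Phi_3}{\alpha_3}\,\delta(x-\alpha_1).
\end{equation}
With the $\Phi_3$ of eq.~(\ref{eq:DA}) we get $x\Phi_+-\bar x\Phi_-=60c\,\eta_3x\bar x(2x-1)$. The $\Phi_p$ and $\Phi_\sigma$ of that equation give the same polynomial with $c=1$. This establishes eq.~(\ref{eq:T}).

\section{What happens at the end points}
\label{sec:ends}

For $m>0$ the functions $h$ and $L$ are continuous on $[0,1]$, including at $v=4m^2$. For $m=0$, $\av M-M(\tau)$ is proportional to $1+u\ln u/\bar u$ with $u=\sigma/\tau$. In both cases $\av M-M(\tau)$ is bounded and independent of $\mu$. Hence $T$ and the convolution of $t_K$ converge absolutely whenever $\Phi_p$ is bounded and $\Phi_3/\alpha_2\alpha_3$ and $\Phi_\pi/y\bar y$ are integrable. Exchanging the order of integration gives $T_3$ and $S_K$.

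For $t_\pi$, let $\Phi_K$ be any finite Gegenbauer sum and integrate over $x$ first. The change of variable $v=\bar xy$ and an integration by parts move all $y$ dependence and all derivatives onto $\Phi_K$. The result differs from its value at $y=1$ by $O(\bar y)$, uniformly for bounded $h$ and $L$. The threshold thus causes no divergence, and the only one is
\begin{equation}
-\frac{C_1}{2N}\,X_H\int dx\,\Phi_K(x)\Big[\frac{h(\bar x)}x-h'(\bar x)\Big].
\label{eq:XH}
\end{equation}
For $\Phi_K=6x\bar x$ this is $S_HX_H$. It depends on the loop mass and so survives in $\Delta^c-\Delta^u$.

The finite part is a bounded linear functional of $h$ and $L$, and is determined by its values on powers. Let $H_n$ be the harmonic numbers and $E_n=H_{n+1}-1$. For $h=L=v^n$, the rule $\int dy\,y^n/\bar y=X_H-H_n$ gives
\begin{equation}
C_1\Big[\frac{H_n}{n+2}+\frac{8(n+1)E_n}{(n+2)(n+3)}-\frac{9nE_n}{(n+1)(n+2)}\Big]
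+\frac{(16C_1+6C_2)\,n}{(n+1)^2(n+2)}\,.
\end{equation}
These are the moments of the weights of $h$ and $L$ in $S_\pi$. The massless loop follows by differentiating at $n=0$.

The dipole behaves differently. As $\bar x\to0$,
\begin{equation}
t_{8K}\to\frac1{\bar x}\Big[\frac2N+\frac{N\bar y(1+2y)}{y^2}\Big].
\end{equation}
Since $\Phi_p$ does not vanish at the end point, the $x$ integral diverges for every $y$. The convergence found in ref.~\cite{JRS} with tree-level spectator coefficients is therefore lost at the next order. When both members of the $d\bar d$ pair become soft,
\begin{equation}
y\,t_{8K}\simeq\bar x\,t_{8\pi}\simeq\frac2{\bar xy}\Big[C_F+\frac y{2N(\bar x+y)}\Big],
\label{eq:corner}
\end{equation}
so the two double logarithms are equal and add. Using $\int dy\,\bar y/(1-x\bar y)=-(x+\ln\bar x)/x^2$ and its image under $x\leftrightarrow\bar y$, we find
\begin{align}
\int dx\,dy\;6y\,t_{8K}&=17X^2+2X-14\,,\nn\\
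\int dx\,dy\,\frac{6x\bar x}{\bar y}\,t_{8\pi}&=17X^2+2XX_H-8X-2-\frac{\pi^2}3\,.
\end{align}
This completes the derivation of eq.~(\ref{eq:asy}).

\section{Remarks on other calculations}

The dipole result of Li and Yang, eq.~(31) of ref.~\cite{LY}, tests our spinor algebra. Their terms in $r_\chi^K$ and $r_\chi^\pi$ correspond to the kernels
\begin{equation}
\frac{1+x}{6\bar x}+\frac{3(3-x-y-xy)}{2\bar xy}\,,\qquad
\frac{2-x}{6x\bar x}+\frac{3(3-x-y+xy)}{2\bar x^2y}\,.
\label{eq:LY}
\end{equation}
Keep only rows 1, 2 and 5 of Table~\ref{tab:dip}, and restore the pure-gauge term of eq.~(\ref{eq:Bproj}). In case $K$ it adds $2/y$ to the sum of rows 1 and 2, and $2/y$ to row 5. In case $\pi$ it adds $1/\bar x$ and $\bar y/\sigma$. This reproduces eq.~(\ref{eq:LY}) exactly. Their expression thus contains a gauge term and lacks five of the eight rows, among them the one with the leading singularity $1/\bar xy^2$.

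The remaining rows can be tested in two limits. At $y=1$ the gluon is soft and cannot couple to a compact colour-singlet kaon, so the terms of order $N$ must cancel. They do so in all four kernels. Moreover, the $X_H$ term of $t_{8\pi}$ is eq.~(\ref{eq:XH}) with $C_1h(v)\to-2/v$.

The second limit is the corner~(\ref{eq:corner}), where the hard process is $b\bar u\to s\bar u$. With the spectator spinor $\bar v_u$, the dipole amplitude for it is $4C_8\av{qp}\,\bar v_u\s pP_Ru_b/\omega$. The local penguin gives $2h_0\av{qp}\,\bar v_uP_Lu_b$. In a $B$ meson the first bilinear is half the second. The dipole must therefore act like factorizable annihilation with
\begin{equation}
C_6+\frac{C_5}N\;\to\;\frac{\alpha_sC_F}{4\pi N}\,C_8\,\frac{m_B}{\lambda_B}\,.
\end{equation}
In the corner, the annihilation kernels of ref.~\cite{BN} are $2/\bar xy^2$ and $2/\bar x^2y$, with coefficient $\kappa(\lambda_B/m_B)(C_6+C_5/N)$. The replacement reproduces the $C_F$ term of eq.~(\ref{eq:corner}) in sign and normalization. A related hard-collinear mechanism in pure annihilation modes was found in ref.~\cite{LSWW}.

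Finally, for $m=0$ and $\epsilon\cdot k=0$, eq.~(\ref{eq:V}) gives $(k+r)\cdot(V_R-V_L)=4(k\cdot r)(\epsilon\cdot a)$. This is the axial anomaly with its correct coefficient.

\section{Power corrections and the angle \boldmath$\gamma$}

Determinations of $\gamma$ from $B\to K\pi$ in QCD factorization limit the unknown part of $\tilde P_1$ by bounding the parameter $X_A$ in $b_3$. Ref.~\cite{saga} questioned the size of that bound. Eq.~(\ref{eq:asy}) shows that $b_3$ is not even the leading double logarithm in the heavy-quark expansion. The ratio of the coefficient of $X^2$ in the dipole term to that of $X_A^2$ in annihilation is
\begin{equation}
\frac{\alpha_s}{4\pi N}\Big(C_F+\frac1{4N}\Big)\frac{C_8}{C_6+C_5/N}\,\frac{m_B}{\lambda_B}\simeq0.5\times\frac{0.35\ {\rm GeV}}{\lambda_B}\,.
\end{equation}
Our calculation fixes this coefficient but not $X$, which is non-perturbative and need not equal $X_A$. If the two are identified, the range of the quadratic term grows by about half. The case for a free $\tilde P_1$ is thus strengthened, although the term responsible contains no charm loop.

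The dipole cancels in $\tilde P_1^{GIM}$. This matters for the strategies that take the difference of the charm and up penguins from theory~\cite{DMV}. By eq.~(\ref{eq:XH}), that difference is not free of end-point divergences at order $\alpha_s^2$. Its logarithm, however, comes from the same soft spectator as the one in the colour-suppressed $B\to\pi\pi$ tree amplitude, $a_2|_{X_H}=C_1\kappa r_\chi X_H$. Eliminating $\kappa r_\chi X_H$ gives
\begin{equation}
(\Delta^c-\Delta^u)\big|_{X_H}=-\frac{\alpha_s}{4\pi N}\int_0^1dv\,\bar v\,[h_c(v)-h_u(v)]\;a_2\big|_{X_H}\simeq-0.004\,i\;a_2\big|_{X_H}\,.
\end{equation}
Even an end-point contribution of $0.3$ to $a_2$ changes $\tilde P_1^{GIM}/A_{\pi K}$ by only about $10^{-3}$, roughly a tenth of its lowest-order modulus. Among the terms computed here, a non-perturbative penguin that depends on the charm mass does exist, but it is small.

\end{document}
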